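\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\title{Stability and Compression to the VC Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ldim}{\mathrm{Ldim}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\maketitle

\begin{abstract}
We prove that if $\varphi(x;y)$ is stable, then every $\varphi$-type $p$ has a global extension definable over the algebraic closure of at most $\ID(\varphi)$ elements of $\dom(p)$. This property characterizes stability. In finitary form, every concept class of VC dimension $d$ and finite Littlestone dimension $\ell$ has a sample compression scheme that keeps at most $d$ unlabeled points and $O(\ell^2)$ bits. The number $d$ is optimal and is the number asked for by Floyd and Warmuth; the previous bound was $\min\{\ell, O(d^2\log^2 d)\}$. Finally, we show that without stability a proper scheme may have to keep $2d-1$ points, however much side information it is allowed.
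\end{abstract}

\section{Introduction}\label{Section_intro}

How many parameters does it take to define a $\varphi$-type? For dependent $\varphi$, Guingona \cite{Gu} showed that a $\varphi$-type over $B$ becomes isolated after adding at most $2\cdot\ID(\varphi)$ parameters, where $\ID(\varphi)$ is the independence dimension. These parameters come from an elementary extension of $B$, and the isolating formula may still need unboundedly many elements of $B$, even for stable $\varphi$. Bounding the number of parameters taken from $B$ itself is the problem of uniform definability of types over finite sets \cite{JL, Gu2}. A bound exists for all dependent formulas \cite{CS, EK}, and the question now is its size.

In learning theory this is the sample compression problem \cite{LW}, and $d=\ID(\varphi)$ is the VC dimension. Floyd and Warmuth \cite{FW, Wa} asked whether $d$, or at least $O(d)$, points of a sample always suffice to recover its labels. The bound $d$ is known for classes with special combinatorial structure, such as maximum and extremal classes \cite{FW, MW}. For arbitrary classes, Moran and Yehudayoff \cite{MY} obtained $2^{O(d)}$, and Cai et al.\ \cite{Cai} recently obtained $O(d^2\log^2 d)$. Chernikov \cite{Ch} obtained $2^{O(d)}$ for proper schemes, whose output lies in the class. For stable formulas there is also the classical bound given by Shelah's $2$-rank, which is the Littlestone dimension $\ell$ (see \cite{Sh, Li, JL, CF}). But $\ell$ is not bounded in terms of $d$, and to our knowledge nothing better than $\min\{\ell, O(d^2\log^2 d)\}$ was known in the stable case, even with unlimited side information.

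We determine the answer in the stable case: $d$ points suffice. More precisely, a type over $B$ is defined, up to a bounded choice, by a $\varphi$-independent subset of $B$. This is the Independent Base Theorem (Theorem \ref{base}), and Theorem \ref{compress} is a version with explicit bounds. The proofs are linear algebra. The indicator function of a finite $\varphi$-type is a polynomial of degree at most $d$ in the instances of $\varphi$; this fact is behind the algebraic proofs of the Sauer--Shelah lemma \cite{FP, Sm}. We expand functions in terms of generic types in such a way that each monomial involves only boundedly many types. A generic extension of the given type occurs in the polynomial, so it must occur in one of the monomials.

We do not settle the conjecture of Floyd and Warmuth in full: unstable classes are not covered, and our side information depends on $\ell$. For schemes of the kind we construct, both restrictions are necessary. Theorem \ref{lower} gives classes for which every proper, or even locally proper, scheme must keep $2d-1$ points.

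Section \ref{Section_defs} contains the definitions, the three theorems and some corollaries. We prove the Independent Base Theorem in Section \ref{Section_base} and the explicit version in Section \ref{Section_compress}. Section \ref{Section_unstable} treats the unstable case.

\section{Definitions and The Independent Base Theorem}\label{Section_defs}

Let $T$ be a complete theory with monster model $\U$. We work in $T^{\mathrm{eq}}$, so $\acl$ includes imaginaries. Fix a formula $\varphi(x;y)$, where $x$ and $y$ are finite tuples. For a small set $B$ of $y$-tuples, $S_\varphi(B)$ is the set of consistent $p$ that contain exactly one of $\varphi(x;b)$, $\neg\varphi(x;b)$ for each $b\in B$ and nothing else. We write $\dom(p)=B$. The \emph{global} $\varphi$-types, which decide all instances of $\varphi$, form a compact space $S_\varphi(\U)$.

A formula $\psi(y)$ \emph{defines} $p$ if, for $b\in\dom(p)$, we have $\varphi(x;b)\in p$ exactly when $\psi(b)$ holds. If a global $\varphi$-type $q$ has a defining formula, then $\Cb(q)$ denotes the canonical parameter of that formula.

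\begin{defn}
A set $I$ of $y$-tuples is \textbf{$\varphi$-independent} if every choice of truth values for the formulas $\varphi(x;b)$, $b\in I$, is consistent. The \textbf{independence dimension} $\ID(\varphi)$ is the supremum of the sizes of finite $\varphi$-independent sets.
\end{defn}

\begin{thm}[The independent base theorem]\label{base}
The following conditions on a formula $\varphi(x;y)$ are equivalent:
\begin{itemize}
\item[(i)] $\varphi$ is stable;
\item[(ii)] every $\varphi$-type $p$ extends to a global $\varphi$-type that is definable over $\acl(I)$ for some $\varphi$-independent $I\subseteq\dom(p)$.
\end{itemize}
In particular, when these hold, at most $\ID(\varphi)$ elements of $\dom(p)$ are needed. Moreover, every global extension of $p$ of maximal Cantor--Bendixson rank is as in (ii).
\end{thm}

Nothing is assumed about $T$ or about the set $\dom(p)$. Here are two consequences.

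\begin{cor}[Canonical bases]\label{canbase}
Let $\varphi$ be stable and let $q\in S_\varphi(\U)$ be definable over a model $M$. Then $\Cb(q)\in\acl(b_1,\dots,b_k)$ for some $y$-tuples $b_1,\dots,b_k$ from $M$ with $k\le\ID(\varphi)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{base} to the restriction of $q$ to $M$. The resulting global type is definable over $M$ and agrees with $q$ on $M$, so it is $q$.
\end{proof}

Call a pair of formulas $(\chi(z;y_1,\dots,y_k),\psi(y;z))$ a \emph{$k$-scheme} if $\chi$ has boundedly many solutions in $z$ for all values of $y_1,\dots,y_k$. It \emph{applies} to $p$ if $\psi(y;e)$ defines $p$ for some $\bar b\in\dom(p)^k$ and some $e$ satisfying $\chi(z;\bar b)$.

\begin{cor}[Uniformity]\label{uniform}
If $\varphi$ is stable, then there are finitely many $k$-schemes, each with $k\le\ID(\varphi)$, such that one of them applies to each $\varphi$-type.
\end{cor}

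\begin{proof}
Add to the language a predicate $P(y)$ and a constant $a$ in the sort of $x$. That a given scheme applies to $\tp_\varphi(a/P)$ is expressed by a sentence. By Theorem \ref{base}, every expansion of a model of $T$ satisfies such a sentence with $k\le \ID(\varphi)$. By compactness, finitely many of the sentences suffice.
\end{proof}

If algebraic and definable closure agree in $T^{\mathrm{eq}}$, the parameter $e$ can be eliminated. Then $\varphi$ has uniform definability of types with $\ID(\varphi)$ parameters, in the sense of \cite{ADHMS}.

We turn to the finitary setting. A \emph{class} is a nonempty set $\C$ of functions from a set $X$ to $2=\{0,1\}$. It \emph{shatters} $I\subseteq X$ if every function $I\to 2$ extends to a member of $\C$, and its \emph{VC dimension} is the supremum of the sizes of finite shattered sets. The \emph{Littlestone dimension} is defined recursively. We put $\Ldim(\emptyset)=-1$ and $\Ldim(\C)\ge0$ for nonempty $\C$. For $j\ge 0$, we put $\Ldim(\C)\ge j+1$ if there is $x\in X$ such that $\{c\in\C:c(x)=e\}$ has Littlestone dimension at least $j$ for both $e<2$. The class of functions $b\mapsto\varphi(a;b)$, for $a$ in a model, has VC dimension $\ID(\varphi)$. Its Littlestone dimension is finite exactly when $\varphi$ is stable.

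\begin{defn}
A partial function from $X$ to $2$ is \textbf{$K$-realizable} if each of its restrictions to at most $K$ points extends to a member of $\C$. It is a \textbf{sample} if it is $K$-realizable for every finite $K$.

A \textbf{compression scheme with kernel size $k$ and $b$ bits} assigns to each $I\subseteq X$ with $|I|\le k$ a list $L(I)$ of at most $2^b$ functions $X\to2$, so that each finite sample $p$ is extended by a member of $L(I)$ for some $I\subseteq\dom(p)$. The scheme is \textbf{proper} if all the lists are contained in $\C$.
\end{defn}

Thus the compressor sends the unlabeled set $I$ and a position in $L(I)$. A labeled scheme, in which the list may also depend on $p|_I$, becomes a scheme in our sense at the cost of $k$ more bits.

\begin{thm}[The compression theorem]\label{compress}
Let $\C$ have VC dimension $d$ and Littlestone dimension $\ell<\infty$, and let $K>d$ be an integer. To each shattered set $I$ one can assign a list $L(I)$ of at most
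\[
2^{1+\ell(\ell+1)/2}K^{\ell}
\]
$K$-realizable functions $X\to 2$, so that every sample $p$, finite or infinite, is extended by a member of $L(I)$ for some shattered $I\subseteq\dom(p)$.

In particular, taking $K=d+1$, the class $\C$ has a compression scheme with kernel size $d$ and $O(\ell^2)$ bits.
\end{thm}

The kernel size cannot be lowered. The subsets of $\mathbb N$ of size at most $d$ form a class with $\ell=d$ that has at least $\binom Nd$ samples with domain $\{1,\dots,N\}$, while a scheme with kernel size $d-1$ recovers only $O(N^{d-1})$ of them. Some side information is also needed, since P\'alv\"olgyi and Tardos \cite{PT} found finite classes with no unlabeled scheme of kernel size $d$ and zero bits.

In Theorem \ref{compress} the outputs can be made $K$-realizable for any fixed $K$. Without stability, this is impossible with $d$ points.

\begin{thm}\label{lower}
For every $d\ge2$ there is a class of VC dimension $d$ that has no compression scheme with kernel size $2d-2$ and finitely many bits whose lists consist of $(2d+1)$-realizable functions. In particular, every proper scheme for this class, labeled or not, has kernel size at least $2d-1$.
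\end{thm}

\section{The Proof of the Independent Base Theorem}\label{Section_base}

Suppose first that $\varphi$ is unstable. Then there is a set $B$ with $|T|\le|B|<|S_\varphi(B)|$ \cite[Chapter II]{Sh}. There are only $|B|$ formulas over $\acl(B)$, and each defines at most one member of $S_\varphi(B)$. Hence (ii) fails. The rest of this section proves that (i) implies (ii).

A \emph{condition} on a set $X$ is a finite partial function $\sigma$ from $X$ to $2$. For $h:X\to2$, let $\one_\sigma(h)$ be $1$ if $h\supseteq\sigma$ and $0$ otherwise. For finite $I\subseteq X$, let
\[
u_I(h)=\prod_{x\in I}h(x).
\]
The next lemma is well known (see \cite{FP, Sm}).

\begin{lem}\label{poly}
Let $H$ be a class on $X$ and let $\sigma$ be a condition. As a function on $H$, $\one_\sigma$ is a linear combination of the functions $u_I$ with $I\subseteq\dom(\sigma)$ shattered by $H$.
\end{lem}

\begin{proof}
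Write $\one_\sigma(h)$ as a product of factors $h(x)$ and $1-h(x)$ and expand. This gives a combination of the $u_I$ with $I\subseteq\dom(\sigma)$. If $I$ is not shattered, choose $\eta:I\to2$ with no extension in $H$. Then $\one_\eta=0$ on $H$, and the expansion of $\one_\eta$ has coefficient $\pm1$ at $u_I$. So $u_I$ is a combination of the $u_J$ with $J\subsetneq I$. Now use induction on $|I|$.
\end{proof}

Assume that $\varphi$ is stable and put $S=S_\varphi(\U)$. The clopen subsets of $S$ correspond to the Boolean combinations of instances of $\varphi$. Automorphisms of $\U$ act on $S$ by homeomorphisms, so they preserve the Cantor--Bendixson rank $\CB(q)$ of a point $q$ in $S$. A subset of $S$, or a function on $S$, is \emph{$A$-invariant} if it is preserved by all automorphisms fixing $A$ pointwise. We use the following standard results of local stability theory \cite[Chapter 1, Sections 2 and 3]{Pi}.

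\begin{fact}\label{local}
Let $\varphi$ be stable.
\begin{itemize}
\item[(a)] The space $S$ has finite Cantor--Bendixson rank.
\item[(b)] Every $q\in S$ is definable.
\item[(c)] Let $A=\acl(A)$ be small. If $q,q'\in S$ are definable over $A$ and lie in the same $A$-invariant clopen sets, then $q=q'$.
\end{itemize}
\end{fact}

By (a) and compactness, a nonempty closed set $Z\subseteq S$ has finitely many points of maximal rank. We call them the \emph{top points} of $Z$. If $Z$ is $A$-invariant, then each top point $q$ has a finite orbit over $A$, so $\Cb(q)\in\acl(A)$.

We first give each type a neighborhood that needs no parameters beyond those of the type.

\begin{lem}\label{nbhd}
For each $q\in S$ there is an $\acl(\Cb(q))$-invariant clopen set $U_q$ whose only top point is $q$.
\end{lem}

\begin{proof}
Let $A=\acl(\Cb(q))$, and let $Z$ be the intersection of all $A$-invariant clopen sets containing $q$. A top point of $Z$ is definable over $A$ and lies in the same $A$-invariant clopen sets as $q$. By Fact \ref{local}(c), it is $q$. Hence $Z$ is disjoint from
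\[
\{q'\in S: q'\ne q,\ \CB(q')\ge\CB(q)\}.
\]
This set is closed, because $q$ is isolated among the points of rank at least $\CB(q)$. By compactness, it is disjoint from some $A$-invariant clopen set containing $q$.
\end{proof}

Fix such a set $U_q$ for each $q$. Let $V$ be the vector space of locally constant functions $S\to\mathbb R$. The support of a function in $V$ is clopen.

\begin{lem}\label{basis}
The indicator functions $\one_{U_q}$, for $q\in S$, form a basis of $V$. Write $\lambda_q(f)$ for the coefficient of $\one_{U_q}$ in $f\in V$.
\begin{itemize}
\item[(a)] If $q$ is a top point of the support of $f$, then $\lambda_q(f)=f(q)$.
\item[(b)] If $A=\acl(A)$ is small, $f$ is $A$-invariant and $\lambda_q(f)\ne0$, then $\Cb(q)\in A$.
\end{itemize}
\end{lem}

\begin{proof}
In a nontrivial finite combination of the $\one_{U_q}$, take $q$ of maximal rank among the types with nonzero coefficient. The value of the combination at $q$ is that coefficient. So the functions are linearly independent.

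Let $f\ne0$ be $A$-invariant with $A=\acl(A)$; every $f\in V$ is so for some small $A$. Let $q_1,\dots,q_n$ be the top points of its support, and let $r$ be their rank. Then $\Cb(q_i)\in A$, so each $U_{q_i}$ is $A$-invariant. Therefore
\[
f'=f-\sum_{i\le n}f(q_i)\one_{U_{q_i}}
\]
is $A$-invariant, and it vanishes at all points of rank at least $r$. By induction on $r$, the function $f'$ is a finite combination of functions $\one_{U_q}$ with $\CB(q)<r$ and $\Cb(q)\in A$. This proves that the $\one_{U_q}$ span $V$, and it proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{base}]
Let $p$ be a $\varphi$-type, and let $q$ be a top point of the closed set of its global extensions. The points of rank greater than $\CB(q)$ form a closed set containing no extension of $p$. By compactness, there is a finite $p_0\subseteq p$ such that $q$ is a top point of the set of extensions of $p_0$.

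View $S$ as a class on the set of $y$-tuples and $p_0$ as a condition. The finite sets shattered by $S$ are the finite $\varphi$-independent sets. By Lemma \ref{poly},
\[
\one_{p_0}=\sum_I\alpha_Iu_I \quad\text{on } S,
\]
where $I$ ranges over the $\varphi$-independent subsets of $\dom(p_0)$. By Lemma \ref{basis}(a),
\[
1=\lambda_q(\one_{p_0})=\sum_I\alpha_I\lambda_q(u_I).
\]
So $\lambda_q(u_I)\ne0$ for some such $I$. The function $u_I$ is $\acl(I)$-invariant, and Lemma \ref{basis}(b) gives $\Cb(q)\in\acl(I)$.
\end{proof}

\begin{rem}
The set $I$ is an independent subset of $\dom(p)$ itself. Thus if $\dom(p)$ has no $\varphi$-independent subset of size $r+1$, then $r$ parameters suffice, however large $\ID(\varphi)$ is.
\end{rem}

\section{The Proof of the Compression Theorem}\label{Section_compress}

To get explicit bounds, we replace Cantor--Bendixson rank by Littlestone dimension and ask for genericity only up to a finite scale, which doubles each time the rank drops. This notion of genericity is close to the irreducibility of Ghazi, Golowich, Kumar and Manurangsi \cite{GGKM}, and the guides below are the predictions of Littlestone's standard optimal algorithm \cite{Li}. We no longer obtain a basis, but linear operators that remove one rank at a time will be enough.

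Fix $\C$, $d$, $\ell$ and $K$ as in Theorem \ref{compress}. Let $H\supseteq\C$ be the class of all $K$-realizable functions $X\to2$. Since $K>d$, the classes $H$ and $\C$ shatter the same sets. For a condition $\sigma$, let
\[
\rk(\sigma)=\Ldim\{c\in\C:c\supseteq\sigma\}.
\]
Then $-1\le\rk(\sigma)\le\ell$, and extending $\sigma$ cannot increase its rank. Moreover, for $j\ge0$ and $x\notin\dom(\sigma)$,
\begin{equation}\label{split}
\text{if } \rk(\sigma\cup\{(x,e)\})\ge j \text{ for both } e<2, \text{ then } \rk(\sigma)>j.
\end{equation}
For $-1\le j\le\ell$, put $k_j=2^{\ell-j}K$.

\begin{defn}
A condition $\sigma$ is \textbf{$j$-small} if $|\sigma|<k_j$ and $\rk(\sigma)\le j$. For $j\ge0$, a function $h:X\to2$ is \textbf{$j$-generic} if $\rk(\tau)\ge j$ for every condition $\tau\subseteq h$ with $|\tau|\le k_j$.
\end{defn}

Every $j$-generic function lies in $H$, since $k_j\ge K$. For $0\le j\le\ell$, let $G_j$ be the set of $j$-generic functions that extend some $j$-small condition. For each $h\in G_j$, fix one $j$-small condition $\theta_{j,h}\subseteq h$. These choices are made once and do not depend on any sample.

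\begin{lem}\label{step}
Let $0\le j\le\ell$ and let $\sigma$ be $j$-small. At most one $j$-generic function extends $\sigma$, and the following hold.
\begin{itemize}
\item[(a)] If there is none, then $\one_\sigma$ is a sum of at most $2k_j$ indicators of $(j-1)$-small conditions.
\item[(b)] If $h$ is one, then $h\in G_j$, and $\one_\sigma-\one_{\theta_{j,h}}$ is a signed sum of at most $2k_j$ indicators of $(j-1)$-small conditions.
\end{itemize}
\end{lem}

\begin{proof}
Suppose two $j$-generic extensions of $\sigma$ differ at $x$. Both extensions of $\sigma$ to $x$ have size at most $k_j$, so both have rank at least $j$. This contradicts \eqref{split}.

Call $g:X\to2$ a \emph{guide} for $\sigma$ if $g\supseteq\sigma$ and
\[
\rk(\sigma\cup\{(x,1-g(x))\})<j\quad\text{for all } x\notin\dom(\sigma).
\]
By \eqref{split}, a guide exists, and every $j$-generic extension of $\sigma$ is a guide. Let $g$ be a guide and let $\tau\subseteq g$ with $|\tau|\le k_j$. List $\tau\setminus\sigma$ as $(x_1,e_1),\dots,(x_n,e_n)$, and put
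\[
\sigma_i=\sigma\cup\{(x_1,e_1),\dots,(x_{i-1},e_{i-1}),(x_i,1-e_i)\}.
\]
Sorting functions by their first disagreement with $\tau$ gives
\begin{equation}\label{telescope}
\one_\sigma=\one_{\sigma\cup\tau}+\sum_{i\le n}\one_{\sigma_i}.
\end{equation}
Each $\sigma_i$ has rank less than $j$, because $g$ is a guide. Each has size at most $|\sigma|+|\tau|<2k_j=k_{j-1}$. So each $\sigma_i$ is $(j-1)$-small.

In case (a), take any guide $g$. It is not $j$-generic, so we may choose $\tau$ with $\rk(\tau)<j$. Then $\sigma\cup\tau$ is also $(j-1)$-small, and \eqref{telescope} has at most $k_j+1\le2k_j$ terms on the right.

In case (b), $h\in G_j$ by definition, and $h$ is a guide for both $\sigma$ and $\theta=\theta_{j,h}$. Apply \eqref{telescope} to $\sigma$ with $\tau=\theta$, and to $\theta$ with $\tau=\sigma$. On subtracting, the term $\one_{\sigma\cup\theta}$ cancels, and at most $|\sigma|+|\theta|<2k_j$ terms remain.
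\end{proof}

Let $V_j$ be the space of real functions on $H$ spanned by the indicators of $j$-small conditions. Every function in $V_{-1}$ vanishes on $\C$. For $j\ge0$, Lemma \ref{step} shows that a function $f\in V_j$ is nonzero at only finitely many points of $G_j$. So we may define
\[
R_jf=f-\sum_{h\in G_j}f(h)\,\one_{\theta_{j,h}}.
\]
This depends only on $f$ as a function on $H$, and it is linear in $f$. By Lemma \ref{step}, $R_j$ sends the indicator of a $j$-small condition to a signed sum of at most $2k_j$ indicators of $(j-1)$-small conditions. In particular, $R_j$ maps $V_j$ into $V_{j-1}$.

Let $I$ be shattered. Then $u_I$ is the indicator of a condition of size at most $d<k_\ell$, and this condition is $\ell$-small. Put $u_I^{(\ell)}=u_I$ and $u_I^{(j-1)}=R_ju_I^{(j)}$, and define
\[
L(I)=\bigcup_{j=0}^{\ell}\{h\in G_j:u_I^{(j)}(h)\ne0\}.
\]

\begin{lem}\label{count}
The list $L(I)$ has at most $2^{1+\ell(\ell+1)/2}K^\ell$ members.
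\end{lem}

\begin{proof}
By downward induction on $j$, the function $u_I^{(j)}$ is a signed sum of at most $N_j=\prod_{j<i\le\ell}2k_i$ indicators of $j$-small conditions. Each of these is nonzero at no more than one point of $G_j$. Hence
\[
|L(I)|\le\sum_{j=0}^\ell N_j\le2N_0=2\prod_{i=1}^\ell2^{\ell-i+1}K. \qedhere
\]
\end{proof}

\begin{lem}\label{hit}
Let $\sigma$ be a finite sample. Some member of $G_0\cup\dots\cup G_\ell$ extends $\sigma$. If $j$ is largest such that a member of $G_j$ extends $\sigma$, then every such member lies in $L(I)$ for some shattered $I\subseteq\dom(\sigma)$.
\end{lem}

\begin{proof}
Let $f=\one_\sigma$, as a function on $H$. By Lemma \ref{poly}, $f=\sum_I\alpha_Iu_I$, where $I$ ranges over the shattered subsets of $\dom(\sigma)$. So $f\in V_\ell$.

Whenever $f\in V_i$ and $f$ vanishes on $G_i$, we have $f=R_if\in V_{i-1}$. If $f$ vanished on every $G_i$, it would lie in $V_{-1}$ and so vanish on $\C$. This is impossible, since $\sigma$ is a sample. Thus $j$ exists. Since $f$ vanishes on $G_i$ for all $i>j$, linearity gives
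\[
f=R_{j+1}\cdots R_\ell f=\sum_I\alpha_Iu_I^{(j)}.
\]
If $h\in G_j$ extends $\sigma$, then $f(h)=1$. So $u_I^{(j)}(h)\ne0$ for some $I$, that is, $h\in L(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compress}]
The lists consist of $K$-realizable functions, and Lemma \ref{count} bounds their size. Lemma \ref{hit} handles finite samples.

Let $p$ be any sample. For finite $\sigma\subseteq p$, let $j(\sigma)$ be the index in Lemma \ref{hit}, and let $G(\sigma)$ be the set of members of $G_{j(\sigma)}$ extending $\sigma$. This set is nonempty, and it is finite because it is covered by finitely many lists. Choose $\sigma$ to minimize $j(\sigma)$ and, subject to that, $|G(\sigma)|$. If $\sigma\subseteq\sigma'\subseteq p$ with $\sigma'$ finite, then $j(\sigma')=j(\sigma)$ and $G(\sigma')=G(\sigma)$. Hence every member of $G(\sigma)$ extends $p$, and Lemma \ref{hit} places it in a list $L(I)$ with $I\subseteq\dom(p)$.

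Finally, $d\le\ell$, so for $K=d+1$ the logarithm of the list size is $O(\ell^2)$.
\end{proof}

\section{Independent Bases for Unstable $\varphi$}\label{Section_unstable}

We now prove Theorem \ref{lower}. The class consists of well-spread points in a product of $d$ linear orders, and a sample is a box containing exactly one of them. The idea is that one side of a box does not reveal the width of the box in that direction. The point sets are a version of Faure's low-discrepancy construction \cite{Fa}.

Fix $d\ge2$ and $n\ge8d$. Let $F$ be a field of prime order $Q$ with $n^2\le Q\le2n^2$, and fix distinct $a_1,\dots,a_d\in F$. Order $F$ in any way and order $F^n$ lexicographically. For a polynomial $c\in F[t]$ of degree less than $n$, let $c^i\in F^n$ be its sequence of coefficients in powers of $t-a_i$, starting with the constant term. Write $w|s$ for the first $s$ entries of $w\in F^n$. By the Chinese remainder theorem, if $s_1+\dots+s_d=n$, then
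\begin{equation}\label{crt}
c\mapsto(c^1|s_1,\dots,c^d|s_d)\quad\text{is a bijection onto } F^{s_1}\times\dots\times F^{s_d}.
\end{equation}

Let $X_n=\{1,\dots,d\}\times F^n$. Identify $c$ with the function on $X_n$ that is $1$ at $(i,w)$ exactly when $c^i\le w$. These functions form the class $\C_n$. No two points with the same first coordinate are shattered, so the VC dimension is at most $d$. It equals $d$: if $w$ is the largest string beginning with the least element of $F$, then the points $(i,w)$ are shattered, since the values $c(a_i)$ can be prescribed freely.

Call a sample \emph{identifying} if it has size $2d$, takes the value $1$ somewhere, and is extended by exactly one member of $\C_n$.

\begin{prop}\label{boxes}
Suppose that lists $L(I)\subseteq\C_n$ of size at most $m$ are given for all $I\subseteq X_n$ with $|I|\le2d-2$. Suppose that each identifying sample $p$ is extended by a member of $L(I)$ for some such $I\subseteq\dom(p)$. Then
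\[
m\ge\tfrac12(16d)^{-2d}\sqrt n-d-1.
\]
\end{prop}

\begin{proof}
Choose $s=(s_1,\dots,s_d)$ uniformly among the tuples of positive integers with sum $n$. Independently, choose $c\in\C_n$ uniformly. Then choose $y_i$ and $z_i$, for $i\le d$, independently and uniformly among the strings in $F^n$ that begin with $c^i|s_i$. By \eqref{crt}, given $s$, the triples $(c^i|s_i,y_i,z_i)$ for different $i$ are independent, and each $y_i$ and each $z_i$ is uniform in $F^n$.

Let $E$ be the event that $y_i<c^i<z_i$ for all $i$. Entry number $s_i+1$ of $c^i$ is uniform in $F$. With probability at least $1-1/(2d)$, it has at least $Q/(8d)$ elements of $F$ on each side. This holds for all $i$ with probability at least $1/2$, so
\begin{equation}\label{probE}
\Pr(E)\ge\tfrac12(8d)^{-2d}.
\end{equation}
On $E$, consider the restriction of $c$ to the $2d$ points $(i,y_i)$ and $(i,z_i)$. If $\tilde c\in\C_n$ extends it, then $y_i<\tilde c^{\,i}\le z_i$, so $\tilde c^{\,i}|s_i=c^i|s_i$ for all $i$. By \eqref{crt}, $\tilde c=c$. Thus this sample is identifying.

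For a set $J$ of at most $2d-2$ of the $2d$ symbols $y_i,z_i$, let $I_J$ be the corresponding random subset of $X_n$. On $E$, we have $c\in L(I_J)$ for some $J$. We claim that, for each fixed $J$,
\begin{equation}\label{probJ}
\Pr(c\in L(I_J))\le(m+d+1)/\sqrt n.
\end{equation}
There are fewer than $4^d$ sets $J$, so \eqref{probE} and \eqref{probJ} prove the proposition.

Suppose first that $J$ omits both $y_i$ and $z_i$ for some $i$. Given $s$ and the triples with index other than $i$, the set $I_J$ is fixed and $c$ is uniform on $Q^{s_i}$ polynomials. The probability in \eqref{probJ} is then at most $m/Q$.

Otherwise, $J$ omits one symbol with index $i$ and one with index $j$, for some $i\ne j$. Let $w_i$ and $w_j$ be the remaining strings with these indices. Let $D$ consist of $w_i$, $w_j$, and the data $(s_k,c^k|s_k,y_k,z_k)$ for $k\ne i,j$. Then $D$ determines $I_J$ and $r=s_i+s_j$. The law of $D$ given $s$ depends only on the $s_k$ with $k\ne i,j$. Hence, given $D$, the number $s_i$ is uniform in $\{1,\dots,r-1\}$.

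For $1\le v<r$, let $c_v$ be the polynomial given by \eqref{crt} from the prefixes $w_i|v$ and $w_j|(r-v)$, together with $c^k|s_k$ for $k\ne i,j$. It is determined by $D$, and $c=c_{s_i}$. If $c_v=c_{v'}$ for some $v'>v$, then $c_v^i$ and $w_i$ agree in entry $v+1$. For each $v$ this agreement has probability $1/Q$, since $c_v$ depends on $w_i$ only through its first $v$ entries. So the $c_v$ are all distinct except with probability at most $n/Q\le1/\sqrt n$.

Each value of $s_i$ has probability at most $\binom{n-2}{d-2}/\binom{n-1}{d-1}\le d/n$. Since $r-1\ge s_i$, we have $r-1\ge\sqrt n$ except with probability at most $d/\sqrt n$. When $D$ avoids both exceptional events, $c$ is conditionally uniform on at least $\sqrt n$ polynomials, and it lies in $L(I_J)$ with probability at most $m/\sqrt n$. This proves \eqref{probJ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $X$ be the disjoint union of the sets $X_n$. Let $\C$ be the union of the classes $\C_n$, with each function extended by $0$. A shattered set lies in one $X_n$ and has at most one point with each first coordinate, so $\C$ has VC dimension $d$.

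An identifying sample $p$ in $X_n$ takes the value $1$, so it has only one extension $c$ in $\C$. Suppose a $(2d+1)$-realizable function $h$ extends $p$. For each $x\in X$, the restriction of $h$ to $\dom(p)\cup\{x\}$ extends to a member of $\C$, which must be $c$. Hence $h=c$.

Now take a scheme with kernel size $2d-2$ and $(2d+1)$-realizable outputs. Intersecting its lists with $\C_n$ gives lists as in Proposition \ref{boxes}, for every $n$. So the lists are not of bounded size.
\end{proof}

The class $\C_n$ is finite, with Littlestone dimension $\ell\le\log_2|\C_n|\le n\log_2(2n^2)$. For fixed $d$, the same argument shows that a scheme for $\C_n$ with kernel size $d$ and $(2d+1)$-realizable outputs needs at least $(\frac12-o(1))\log_2\ell$ bits. Thus the list size in Theorem \ref{compress} cannot be bounded in terms of $d$ and $K$ alone.

Theorem \ref{base} already shows that an unstable formula has types with no independent base. The example shows that this can happen over a finite set, and by almost a factor of two.

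\begin{cor}
For each $d\ge2$ there are a formula $\varphi$ with $\ID(\varphi)=d$ and a $\varphi$-type $p$ with $|\dom(p)|\le2d$ such that no global extension of $p$ is definable over $\acl(I)$ for any $I\subseteq\dom(p)$ with $|I|\le2d-2$.
\end{cor}

\begin{proof}
Consider the two-sorted structure $(\C,X)$ from the last proof, with $\varphi(x;y)$ saying that $x(y)=1$. Suppose there is no such $p$. Repeat the proof of Corollary \ref{uniform}, with $2d$ constants in place of $P$ and with the added first-order requirement that $\psi(y;e)$ define a $(2d+1)$-realizable function. The definition of a global type meets this requirement. We obtain finitely many $k$-schemes with $k\le2d-2$, and hence lists of bounded size that handle all samples of size $2d$. This contradicts Proposition \ref{boxes}, as in the proof of Theorem \ref{lower}.
\end{proof}

Theorem \ref{lower} says nothing about schemes with unrestricted outputs. It remains open whether every class of VC dimension $d$ has such a scheme with kernel size $O(d)$. By Theorem \ref{compress}, any class that needs more than $d$ points, whatever finite amount of side information is allowed, must have the order property.

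\begin{thebibliography}{99}

\bibitem{ADHMS} M. Aschenbrenner, A. Dolich, D. Haskell, D. Macpherson and S. Starchenko, \emph{Vapnik--Chervonenkis density in some theories without the independence property, I}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{Cai} Y. Cai, V. Gupta, Y. Jiang, C. Liaw, A. Mehta, S. Moran, G. Velegkas, D. Wang and M. K. Warmuth, \emph{Near-quadratic sample compression for all VC classes}, arXiv:2611.25011 (2026).

\bibitem{CF} H. Chase and J. Freitag, \emph{Model theory and machine learning}, Bull. Symb. Log. 25 (2019).

\bibitem{Ch} A. Chernikov, \emph{Proper sample compression schemes for VC classes}, arXiv:2611.40502 (2026).

\bibitem{CS} A. Chernikov and P. Simon, \emph{Externally definable sets and dependent pairs II}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{EK} S. Eshel and I. Kaplan, \emph{On uniform definability of types over finite sets for NIP formulas}, J. Math. Log. 21 (2021).

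\bibitem{Fa} H. Faure, \emph{Discr\'epance de suites associ\'ees \`a un syst\`eme de num\'eration (en dimension $s$)}, Acta Arith. 41 (1982).

\bibitem{FW} S. Floyd and M. K. Warmuth, \emph{Sample compression, learnability, and the Vapnik--Chervonenkis dimension}, Mach. Learn. 21 (1995).

\bibitem{FP} P. Frankl and J. Pach, \emph{On the number of sets in a null $t$-design}, European J. Combin. 4 (1983).

\bibitem{GGKM} B. Ghazi, N. Golowich, R. Kumar and P. Manurangsi, \emph{Sample-efficient proper PAC learning with approximate differential privacy}, Proc. STOC (2021).

\bibitem{Gu} V. Guingona, \emph{Dependence and isolated extensions}, Proc. Amer. Math. Soc. 139 (2011).

\bibitem{Gu2} V. Guingona, \emph{On uniform definability of types over finite sets}, J. Symbolic Logic 77 (2012).

\bibitem{JL} H. R. Johnson and M. C. Laskowski, \emph{Compression schemes, stable definable families, and o-minimal structures}, Discrete Comput. Geom. 43 (2010).

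\bibitem{Li} N. Littlestone, \emph{Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm}, Mach. Learn. 2 (1988).

\bibitem{LW} N. Littlestone and M. K. Warmuth, \emph{Relating data compression and learnability}, manuscript (1986).

\bibitem{MW} S. Moran and M. K. Warmuth, \emph{Labeled compression schemes for extremal classes}, Proc. ALT (2016).

\bibitem{MY} S. Moran and A. Yehudayoff, \emph{Sample compression schemes for VC classes}, J. ACM 63 (2016).

\bibitem{PT} D. P\'alv\"olgyi and G. Tardos, \emph{Unlabeled compression schemes exceeding the VC-dimension}, Discrete Appl. Math. 276 (2020).

\bibitem{Pi} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{Sh} S. Shelah, \emph{Classification Theory and the Number of Non-Isomorphic Models}, second edition, North-Holland, 1990.

\bibitem{Sm} R. Smolensky, \emph{Well-known bound for the VC-dimension made easy}, Comput. Complexity 6 (1997).

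\bibitem{Wa} M. K. Warmuth, \emph{Compressing to VC dimension many points}, Proc. COLT (2003).

\end{thebibliography}

\end{document}
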